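\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\Ap}{A^+_{\dagger}}
\newcommand{\Add}{A^{\dagger}_{\dagger}}
\newcommand{\Brig}{B^+_{\mathrm{rig}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Rep}{\mathrm{Rep}^{\textup{log-cris}}_{\Z_p}}
\newcommand{\Wach}[1]{(\varphi,\Gamma)\textup{-Mod}^{[p]_q}_{#1}}
\newcommand{\FEt}{\textup{F\'Et}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}
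\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}

\title{Overconvergent log-crystalline representations and Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be an absolutely unramified $p$-adic field, and let $R$ be a small $p$-adically complete $O_F$-algebra with a horizontal normal crossings divisor. Abhinandan and Benois classified the lattices in log-crystalline representations over $R$ by Wach modules. We extend this classification to weakly complete base rings, which allows an arbitrary further boundary and wild ramification along it. Namely, log-crystalline representations defined on a strict neighbourhood are equivalent to Wach modules over a weakly complete period ring. We also show that the extensions of a log-crystalline representation to a strict neighbourhood correspond bijectively to those of its filtered $(\varphi,\partial)$-module. There is no restriction on $p$ or on the Hodge--Tate weights.
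\end{abstract}

\maketitle

\section{Introduction}

\subsection{Log-crystalline representations and Wach modules}

Fontaine \cite{Fon} described the $p$-adic representations of a local field by \'etale $(\varphi,\Gamma)$-modules. Over an absolutely unramified field, Wach, Colmez and Berger \cite{Wac,Col99,Ber} showed that the crystalline representations are those whose $(\varphi,\Gamma)$-module contains a distinguished lattice, the \emph{Wach module}. Building on the relative theories of Andreatta \cite{And} and Brinon \cite{Bri}, Abhinandan \cite{Abh} proved the same over a small smooth affine base. Abhinandan and Benois \cite{AB} then allowed logarithmic poles along a horizontal divisor.

\subsubsection{The objective of this paper}

The theorem of \cite{AB} is intended for open varieties. It requires a normal crossings boundary on a smooth model, and it applies to coefficients whose $F$-isocrystal has logarithmic poles along that boundary. Rigid cohomology makes neither assumption. There the $p$-adic completion is replaced by the weak completion of Monsky and Washnitzer \cite{MW}, and the coefficients are all overconvergent $F$-isocrystals. Our aim is to classify log-crystalline representations by Wach modules in this generality.

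\subsubsection{The complete case}

Let $\kappa$ be a perfect field of characteristic $p$, and put $O_F=W(\kappa)$ and $F=O_F[1/p]$. Let $R$ be a $p$-adically completed \'etale algebra over $O_F\langle x_1^{\pm1},\dots,x_a^{\pm1},x_{a+1},\dots,x_d\rangle$ with connected special fibre. Put $x_{\log}=x_{a+1}\cdots x_d$, and let $G_R$ be the \'etale fundamental group of $R[1/px_{\log}]$.

Let $A_R^+=R[[\mu]]$, let $q=1+\mu$ and $[p]_q=(q^p-1)/\mu$, and let $A_R$ be the $p$-adic completion of $A_R^+[1/\mu]$. These rings carry the Frobenius lift $\varphi$ with $\varphi(q)=q^p$ and $\varphi(x_i)=x_i^p$. They also carry an action of $\Gamma=\Z_p(1)^d\rtimes\Gamma_F$. An element $\gamma\in\Gamma_F\cong\Z_p^\times$ acts $R$-linearly by $q\mapsto q^{\chi(\gamma)}$. The generators $\gamma_1,\dots,\gamma_d$ of $\Z_p(1)^d$ fix $q$ and satisfy $\gamma_i(x_j)=q^{\delta_{ij}}x_j$.

\begin{defi}\label{def:wach}
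A \emph{Wach module} over $A_R^+$ is a finitely generated module $N$ such that:
\begin{enumerate}
\item the sequences $\{p,\mu\}$ and $\{\mu,p\}$ are regular on $N$;
\item $\Gamma$ acts semilinearly on $N$, and trivially on $N/\mu N$;
\item $N$ is given a $\Gamma$-equivariant isomorphism $(\varphi^*N)[1/[p]_q]\isom N[1/[p]_q]$.
\end{enumerate}
\end{defi}

\begin{thm}[{\cite[Theorem 1.12]{AB}}]\label{thm:AB}
There is an equivalence $N_R\colon\Rep(G_R)\isom\Wach{A_R^+}$ from lattices in log-crystalline representations to Wach modules, such that $A_R\otimes N_R(T)$ is the \'etale $(\varphi,\Gamma)$-module of $T$.
\end{thm}

\subsection{Main results}

\subsubsection{Overconvergent representations}\label{sss:setup}

Write $R$ as the $p$-adic completion of an algebra
\[
R^\circ=O_F[x_1,\dots,x_d,y_1,\dots,y_m]/(\Phi_1,\dots,\Phi_m)
\]
in which $x_1,\dots,x_a$ and $\det(\partial\Phi/\partial y)$ are units. Any element of $R^\circ$ can be added to the variables $y$. Give each of the variables $x_i,y_j$ a \emph{degree}, equal to $0$ or $1$. Let $R^\dagger\subset R$ be the ring of sums $\sum_kp^kg_k$, where the $g_k\in O_F[x,y]$ have degree $O(k)$. The main cases are as follows.
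\begin{itemize}
\item If all degrees are $0$, then $R^\dagger=R$.
\item If all degrees are $1$, then $R^\dagger$ is the Monsky--Washnitzer weak completion of $R^\circ$.
\item If the only variable of degree $1$ is the inverse of an element $f$, then $R^\dagger$ consists of the functions overconvergent along $f=0$. This divisor may be arbitrarily singular.
\end{itemize}
For small rational $\lambda\geqslant0$, let $X_\lambda$ be the affinoid in $(\Spec R^\circ[1/p])^{\mathrm{an}}$ on which the variables of degree $0$ have absolute value at most $1$ and the others at most $p^{\lambda p/(p-1)}$. Let $\sO_\lambda$ be its algebra and let $G_\lambda$ be the \'etale fundamental group of $\sO_\lambda[1/x_{\log}]$. Thus $\sO_0=R[1/p]$ and $G_0=G_R$.

\begin{defi}
An \emph{overconvergent structure} on a $\Z_p$-representation $T$ of $G_R$ is an extension of $T$ to a continuous representation of $G_\lambda$, for some $\lambda>0$. Two extensions are identified if they agree for a smaller $\lambda>0$. The category $\Rep(G_{R^\dagger})$ consists of the objects of $\Rep(G_R)$ with an overconvergent structure. Its morphisms are the maps which are $G_\lambda$-equivariant for some $\lambda>0$.
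\end{defi}

The same $\lambda$ must serve for all the quotients $T/p^kT$. Each of them separately is always overconvergent.

\subsubsection{Wach modules}

Let $\Ap\subset A_R^+$ be the ring of sums $\sum_kg_k$, where the $g_k\in(p,\mu)^kO_F[x,y,\mu]$ have degree $O(k)$ and $\mu$ has degree $0$. It is noetherian and stable under $\varphi$ and $\Gamma$, and $\Ap/\mu=R^\dagger$. We define Wach modules over $\Ap$ by the conditions of Definition \ref{def:wach}. Our first result is the following.

\begin{thm}[Section \ref{ss:equiv}]\label{thm:A}
There is an equivalence of categories
\[
N_\dagger\colon\Rep(G_{R^\dagger})\isom\Wach{\Ap},
\]
with a natural isomorphism $A_R^+\otimes_{\Ap}N_\dagger(T)\cong N_R(T)$.
\end{thm}

Theorem \ref{thm:AB} is the case $R^\dagger=R$, and it is an input to our proof. We obtain $N_\dagger(T)$ by intersecting $N_R(T)$ with the overconvergent $(\varphi,\Gamma)$-module of $T$ on a strict neighbourhood. The latter module lives only near the boundary $|\mu|=1$ of the unit disc, and the difficulty is to show that the intersection is large. We produce elements of it from bounded sequences compatible under the operator $\psi$. The compactness that provides such sequences over a local field is not available here, and we replace it by a finiteness theorem for Cartier modules.

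\subsubsection{Filtered $(\varphi,\partial)$-modules}

For a Wach module $N$ over $A_R^+$, put $D(N)=(N/\mu N)[1/p]$. It has a Frobenius, a logarithmic connection with components $\partial_i=(\gamma_i-1)/\mu$, and the filtration induced by
\[
\Fil^kN=\{z\in N:\varphi(z)\in[p]_q^kN\}.
\]
For $N=N_R(T)$ this $\varphi$-module is $\mathcal OD_{\textup{log-cris},R}(T[1/p])$ by \cite[Corollary 6.9]{AB}. Over $R[1/x_{\log}]^\wedge$ its connection and filtration are those of Brinon's $\mathcal OD_{\mathrm{cris}}$, by \cite[Theorem 1.9]{Abh}.

An \emph{overconvergent structure} on $N$ is a Wach module $N_\dagger\subset N$ over $\Ap$ with $A_R^+\otimes N_\dagger=N$. An \emph{overconvergent structure} on $D=D(N)$ is an $R^\dagger[1/p]$-submodule $D_\dagger$ with $R\otimes_{R^\dagger}D_\dagger=D$, stable under $\varphi$ and the $\partial_i$, such that each $\Fil^kD$ is generated by its intersection with $D_\dagger$.

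\begin{thm}[Section \ref{ss:construct}]\label{thm:B}
Let $T$ be an object of $\Rep(G_R)$. There are natural bijections between the overconvergent structures on $T$, those on $N_R(T)$, and those on $D(N_R(T))$. A morphism in $\Rep(G_R)$ respects given structures of one kind if and only if it respects the corresponding structures of the other two kinds.
\end{thm}

Combined with Kedlaya's full faithfulness theorem, this shows that in the Monsky--Washnitzer case overconvergence is a property of $T$.

\begin{cor}[Section \ref{ss:ff}]\label{cor:C}
Suppose that all degrees are $1$. Then $\Rep(G_{R^\dagger})\to\Rep(G_R)$ is fully faithful. Its essential image consists of the representations whose filtered $(\varphi,\partial)$-module is overconvergent.
\end{cor}

The condition on the filtration cannot be omitted (Example \ref{ex:kummer}). Examples \ref{ex:divisor} and \ref{ex:wild} exhibit boundary behaviour that Theorem \ref{thm:A} allows and Theorem \ref{thm:AB} does not. We do not treat ramified $F$, and we do not compare the radii of overconvergence on the three sides.

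\subsection{Relation to previous works}

Over $p$-adically complete bases, crystalline representations are also classified by prismatic $F$-crystals \cite{DLMS,GR,Guo}; see \cite{Ino} for horizontal log-structures. Langer \cite{Lan} introduced prisms over weakly complete bases and asked how their Laurent $F$-crystals are related to local systems. We know of no earlier classification of crystalline representations over such bases. Du's monodromy theorem \cite{Du} makes a de Rham local system log-crystalline after an \'etale covering, whereas our results concern the given base.

Several of our tools have well-known sources. Proposition \ref{prop:CC} is a version of the theorem of Cherbonnier and Colmez \cite{CC}, and we prove it by their method. Relative versions appear in \cite{AnB,KL2,DMY}; we include a proof because our coordinates may vanish. The construction of lattices by intersection follows \cite{DLMS,Abh,AB}. Bounded $\psi$-compatible sequences come from Colmez's module $D^\sharp$ \cite{Col10}, which Berger and Breuil \cite{BB} related to Wach modules over $\mathbb Q_p$. Section \ref{sec:filtered} uses the description of a Wach module on the open disc by its filtered module, in the manner of \cite{Wac,Ber,Kis}. The approximation argument there is modelled on \cite[Lemma 6.1.1]{Ked05} and on the openness of the \'etale locus in \cite[Chapter 7]{KL1}.

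\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:prelim} introduces the period rings. Section \ref{sec:phigamma} translates overconvergent structures on $T$ into $(\varphi,\Gamma)$-modules. Theorem \ref{thm:A} is proved in Section \ref{sec:wach} and Theorem \ref{thm:B} in Section \ref{sec:filtered}. Section \ref{sec:examples} contains the proof of Corollary \ref{cor:C} and the examples.

\section{Preliminaries}\label{sec:prelim}

Representations are finite free over $\Z_p$. A valuation $w$ on a ring is only required to satisfy $w(fg)\geqslant w(f)+w(g)$ on products. The valuation of a matrix is the minimum of those of its entries.

\subsection{Weakly complete algebras}

\begin{lem}\label{lem:basis}
Let $J\subset O_F[x,y]$ be an ideal such that the $p$-adic completion $C$ of $O_F[x,y]/J$ is $p$-torsion free. There are a topological $O_F$-basis $\sB$ of $C$ consisting of monomials, elements $g_1,\dots,g_r\in J$ and a constant $c$ with the following property. Every monomial $u$ can be written in $O_F\langle x,y\rangle$ as $u=h_0+\sum_kh_kg_k$, where $h_0$ involves only monomials in $\sB$, and every term $\beta u'$ of $h_0,\dots,h_r$ satisfies $\deg u'\leqslant\deg u+c\,v_p(\beta)$.
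\end{lem}
\begin{proof}
Choose a monomial order refining the degree. Let the $g_k$ lift a Gr\"obner basis of $J\bmod p$, let $\sB$ be the set of standard monomials, and let $c=\max\deg g_k$. Division modulo $p$ gives $u=h_0+\sum h_kg_k+pu_1$, with polynomials $h_0,\dots,h_r$ of degree at most $\deg u$ and with $\deg u_1\leqslant\deg u+c$. Repeat with $u_1$.
\end{proof}

From now on $\sB$ is the basis of $R$ obtained from $J=(\Phi)$. Choose a polynomial matrix which is inverse to $\partial\Phi/\partial y$ modulo $(\Phi)$. Fix $c_0\geqslant1$ which bounds the constant of Lemma \ref{lem:basis} and the total degrees of $\Phi$ and of the polynomials expressing this inverse relation. \emph{We always assume that $\lambda$ is rational and $0\leqslant\lambda\leqslant1/(16c_0)$.}

\begin{lem}\label{lem:newton}
Let $C$ be an $O_F$-algebra, complete for a valuation $w$ with $w(O_F)\geqslant0$. Let $\epsilon\geqslant0$, and let $(\xi,\eta)\in C^{d+m}$ satisfy $w(\xi,\eta)\geqslant-\epsilon$ and $w(\Phi(\xi,\eta))\geqslant\delta>3c_0\epsilon$. Then $\Phi(\xi,\cdot)$ has a unique zero $\eta'$ with $w(\eta'-\eta)>2c_0\epsilon$, and $w(\eta'-\eta)\geqslant\delta-c_0\epsilon$. The same holds after applying Frobenius to the coefficients of $\Phi$.
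\end{lem}
\begin{proof}
The Jacobian matrix $J$ at $(\xi,\eta)$ is invertible, with $w(J^{-1})\geqslant-c_0\epsilon$. Hence the map $z\mapsto z-J^{-1}\Phi(\xi,\eta+z)$ is a contraction of $\{w(z)\geqslant\rho\}$ whenever $2c_0\epsilon<\rho\leqslant\delta-c_0\epsilon$.
\end{proof}

\subsection{Period rings}

Consider formal series $f=\sum c_{j,b}\,\mu^jb$, with $j\in\Z$, $b\in\sB$ and $c_{j,b}\in F$. For $s>0$ put
\[
w_{s,\lambda}(f)=\inf_{j,b}\big(s\,v_p(c_{j,b})+j-\lambda\deg b\big).
\]
Let $B^s_\lambda$ be the set of series for which the quantity in brackets tends to $+\infty$. By Lemma \ref{lem:basis}, for $s>c_0\lambda$ this is a ring, complete for the valuation $w_{s,\lambda}$. For $s\geqslant1$ we define:
\begin{itemize}
\item $A^s_\lambda\subset B^s_\lambda$, the ring of \emph{integral} series, meaning that all $c_{j,b}$ lie in $O_F$;
\item $A^\dagger_\lambda=\bigcup_sA^s_\lambda$, and its $p$-adic completion $A_\lambda\subset A_0=A_R$;
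\item $E_\lambda=A_\lambda/p$, with the valuation $v_\lambda$ induced by any of the $w_{s,\lambda}$.
\end{itemize}
A subscript $\dagger$ denotes the union over all $\lambda>0$, which gives rings $A^s_\dagger$, $B^s_\dagger$ and $\Add$. By Lemma \ref{lem:basis} we have $\Ap=A_R^+\cap\Add$.

An element $f\in A_\lambda$ lies in $A_\lambda^\dagger$ as soon as $w_{s,\lambda}(f)>-\infty$ for some $s$. The element $p$ lies in the Jacobson radical of $A^\dagger_\lambda$, since $w_{s,\lambda}(pf)>0$ for large $s$. We give $A_\lambda/p^k$ the quotient valuations $w_{s,\lambda}$; its bounded subsets do not depend on $s$. We shall often use the following consequence of the definitions:
\begin{equation}\label{eq:cont}
\text{for } f\in B^s_\dagger,\qquad w_{s,\lambda}(f)\text{ increases to }w_{s,0}(f)\text{ as }\lambda\to0.
\end{equation}

Lemma \ref{lem:basis} identifies $\sO_\lambda$ with the ring of series in $B_\lambda^{(p-1)/p}$ which do not involve $\mu$. Likewise, $E_\lambda$ is the algebra of the affinoid in $(\Spec R/p)^{\mathrm{an}}_{\kappa((\mu))}$ defined by $|z|\leqslant|\mu|^{-\lambda\deg z}$ for all variables $z$. Both rings are regular. They are domains, being subrings of $\sO_0$ and $E_0$. The ring $E_\lambda^+=\{v_\lambda\geqslant0\}$ is noetherian: it is a quotient of the $\mu$-adic completion of the finitely generated $\kappa$-algebra spanned by the monomials $\mu^ju$ with $j\geqslant\lambda\deg u$.

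\begin{lem}\label{lem:flat}
The ring $\Ap$ is noetherian, and its $(p,\mu)$-adic completion is $A_R^+$. The maps $\Ap\to A_R^+$ and $R^\dagger\to R$ are faithfully flat.
\end{lem}
\begin{proof}
Let $\Lambda$ be the $(p,\mu)$-adic completion of the polynomial ring over $O_F[\mu]$ in the variables of degree $0$. Then $\Ap$ is a quotient of the weak completion, for the ideal $(p,\mu)$, of a polynomial ring over $\Lambda$. Such a weak completion is noetherian by \cite{Ful}. Sorting the terms of a series shows that $\Ap/(p,\mu)^n=A_R^+/(p,\mu)^n$. If $f\in(p,\mu)\Ap$, then $w_{1,\lambda}(f)>0$ for small $\lambda$ by \eqref{eq:cont}, so $1+f$ is a unit. Hence the completion is faithfully flat. The last assertion follows by reduction modulo $\mu$.
\end{proof}

For $\alpha\in\mathbb N^{d+1}$ put $u_\alpha=q^{\alpha_0}x_1^{\alpha_1}\cdots x_d^{\alpha_d}$. The $u_\alpha$ with $0\leqslant\alpha_i<p$ form a basis of $A_R^+$ over $\varphi(A_R^+)$, and of $A_R$ over $\varphi(A_R)$. Write $f=\sum u_\alpha\varphi(\psi_\alpha f)$ and $\psi=\psi_0$. The operator $\psi$ commutes with $\Gamma$. For $n\geqslant1$, let $\gamma_{0,n}\in\Gamma_F$ satisfy $\chi(\gamma_{0,n})=1+p^n$, and put $\gamma_{i,n}=\gamma_i^{p^n}$ for $i\geqslant1$.

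\begin{lem}\label{lem:est}
Let $s\geqslant1$.
\begin{enumerate}
\item The Frobenius induces a map $B^s_\lambda\to B^{ps}_\lambda$ with $w_{ps,\lambda}(\varphi f)\geqslant p\,w_{s,\lambda}(f)$, and $\Gamma$ acts isometrically on $B^s_\lambda$. Both preserve integral series.
\item For $f\in E_\lambda$ we have $v_\lambda((\gamma_{i,n}-1)f)\geqslant v_\lambda(f)+p^n-1$.
\item The $\psi_\alpha$ preserve $A^\dagger_\lambda$ and $A_\lambda$. For large $s$ there is a constant $c$ such that $w_{s,\lambda}(\psi_\alpha f)\geqslant w_{s,\lambda}(f)/p-c$ on $A_\lambda$, and hence on every $A_\lambda/p^k$.
\end{enumerate}
\end{lem}
\begin{proof}
It is enough to check (1) and (2) on $\mu^{\pm1}$ and on the variables. We have $w_{ps,\lambda}(\mu^{-p}\varphi(\mu)-1)\geqslant1$. The element $\gamma(\mu)/\mu$ is a unit of $O_F[[\mu]]$, and it equals $1+q\mu^{p^n-1}$ modulo $p$ for $\gamma=\gamma_{0,n}$. This deals with $\mu^{\pm1}$, and the case of the $x_i$ is clear.

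For the $y_j$, apply Lemma \ref{lem:newton} to the point $(x^p,y^p)$ in $A_R^+\cap A^{ps}_\lambda$, with $\epsilon=p\lambda$ and $\delta=p(s-c_0\lambda)$. Apply it also to $(\gamma x,y)$ in $A_R^+\cap A^s_\lambda$, with $\epsilon=\lambda$ and $\delta=1-c_0\lambda$. The corrections have positive valuation, so they lie in $(p,\mu)A_R^+$. By \'etaleness, the zeros obtained are $\varphi(y)$ and $\gamma(y)$. This proves (1). Modulo $p$ and for $\gamma=\gamma_{i,n}$ we may take $\delta=p^n-c_0\lambda$, which proves (2).

(3) Modulo $p$, each term of a series is the product of a $p$-th power and one of finitely many monomials in $\mu,x,y$. The $\psi_\alpha$ map these monomials into $(R/p)[\mu]$. This gives the estimate on $E_\lambda$, with some constant $c$. Now let $f\in A_\lambda$ have $w_{s,\lambda}(f)\geqslant K$, where $s\geqslant p$. Lift $\psi_\alpha(f\bmod p)$ term by term to $g_\alpha$, so that $w_{1,\lambda}(g_\alpha)\geqslant K/p-c$. By (1),
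\[
f-\textstyle\sum u_\alpha\varphi(g_\alpha)=pf',\qquad w_{s,\lambda}(f')\geqslant K-c'-s,
\]
where $c'$ is independent of $f$ and $s$. Iterating gives $\psi_\alpha f=\sum_kp^kg_{\alpha,k}$, and the $k$-th term has valuation at least $ks+(K-k(c'+s))/p-c$. This is at least $K/p-c$ when $s\geqslant c'$.
\end{proof}

In particular $\Ap$ is stable under $\varphi$, $\Gamma$ and the $\psi_\alpha$, so $\varphi$ is finite free on $\Ap$. The proof also shows that $[p]_q$ is a unit of $A^s_\lambda$ for $s\geqslant p$.

\subsection{Generating pairs}

A \emph{generating pair} of a finite projective module $M$ is a row $e$ of elements of $M$ and a column $e^*$ of linear forms such that $ee^*=\mathrm{id}_M$. The matrix $\pi=e^*e$ is then idempotent. A valuation $w$ on the base ring gives a valuation $w(z)=w(e^*z)$ on $M$. A change of pair alters it by a bounded amount.

\'Etale $\varphi$-modules will always be finite projective. Such a module $M$ is the direct sum of the $u_\alpha\varphi(M)$, which defines operators $\psi_\alpha$ on $M$. Put $P=e^*\varphi(e)$ and $Q=\varphi(e^*)e$. Then
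\begin{equation}\label{eq:coords}
\varphi(e)=eP,\qquad e=\varphi(e)Q,\qquad e^*\varphi(z)=P\varphi(e^*z),\qquad e^*\psi_\alpha(z)=\pi\,\psi_\alpha(Qe^*z).
\end{equation}

\section{$p$-adic representations and $(\varphi,\Gamma)$-modules}\label{sec:phigamma}

\subsection{\'Etale $(\varphi,\Gamma)$-modules on strict neighbourhoods}

Put $\sO_{\lambda,n}=\sO_\lambda[\zeta_{p^n},x_1^{1/p^n},\dots,x_d^{1/p^n}]$. This is a regular domain. After inverting $x_{\log}$ these rings form a Galois tower with group $\Gamma$.

\begin{prop}\label{prop:tilt}
There is a $\Gamma$-equivariant equivalence $\varinjlim_n\FEt(\sO_{\lambda,n})\isom\FEt(E_\lambda)$ between categories of finite \'etale algebras, compatible with decreasing $\lambda$. For $\lambda=0$ it is the tilting equivalence used in \cite{AB}.
\end{prop}
\begin{proof}
Finite \'etale covers of an analytic adic space over $\Z_p$ are those of its diamond. Finite \'etale covers of a cofiltered limit of spatial diamonds form the colimit of the categories at finite level \cite[Lemma 15.6, Proposition 11.23]{Sch}. So it suffices to identify $\varprojlim_n\Spa(\sO_{\lambda,n})^\diamond$ with $\Spa(E_\lambda)^\diamond$.

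Let $(C,C^+)$ be a perfectoid pair over $F(\zeta_{p^\infty})^\wedge$, and let $\mu$ map to $(1,\zeta_p,\zeta_{p^2},\dots)-1\in C^\flat$. Normalise the spectral valuations $w$ on $C^\flat$ and $C$ by $w(\mu)=w(\mu^\sharp)=1$, so that $w(p)=(p-1)/p\geqslant1/2$. A point of the first diamond is a pair $(\xi,\eta)\in(C^\flat)^d\times C^m$ with $\Phi(\xi^\sharp,\eta)=0$. A point of the second is a pair $(\xi,\eta')\in(C^\flat)^{d+m}$ with $\Phi(\xi,\eta')=0$. In both cases, the value of each variable $z$ must be bounded by $|\mu|^{-\lambda\deg z}$ on $\Spa(C,C^+)$.

The map $\sharp$ is multiplicative, and $w((f+g)^\sharp-f^\sharp-g^\sharp)\geqslant w(p)+\min(w(f),w(g))$. Hence, if $w(\xi,\eta')\geqslant-\lambda$, then
\[
w\big(\Phi(\xi^\sharp,\eta'^\sharp)-\Phi(\xi,\eta')^\sharp\big)\geqslant\tfrac12-c_0\lambda .
\]
Moreover $\sharp$ maps $C^{\flat\circ}$ onto $C^\circ/p$. So for any $\eta$ with $w(\eta)\geqslant-\lambda$ there is an $\eta'$ with $w(\eta-\eta'^\sharp)\geqslant\frac12-2\lambda$. Thus a point on either side gives an approximate point on the other, with $\delta=\frac12-3c_0\lambda$. As $c_0\lambda\leqslant1/16$, Lemma \ref{lem:newton} shows that the relation $w(\eta-\eta'^\sharp)\geqslant1/4$ is a bijection between solutions. It preserves the bounds and is functorial.

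The group $\Gamma$ acts in the same way on the roots of unity and on $\xi$ on the two sides. It fixes $\eta$, and moves $\eta'$ by an element of valuation at least $1-2c_0\lambda$. So the bijection is equivariant. For $\lambda=0$ it is induced by the embedding of $E_0$ into the tilt used in \cite[Section 3.1]{AB}, because the image $y'$ of $y$ under that embedding satisfies $y'^\sharp\equiv y\bmod p$.
\end{proof}

Call a representation $T$ of $G_\lambda$ \emph{$p$-ramified} if the ramification indices of every $T/p^kT$ along $x_{\log}=0$ are powers of $p$. By Abhyankar's lemma and purity of the branch locus, this means that each $T/p^kT$ defines a lisse sheaf on some $\Spec\sO_{\lambda,n}$. By \cite[Theorem 1.3]{AB}, the $p$-ramified representations of $G_R$ correspond to the \'etale $(\varphi,\Gamma)$-modules over $A_R$ with continuous action. By Theorem \ref{thm:AB} they include the log-crystalline ones.

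If a representation of $G_\lambda$ is $p$-ramified on $G_R$, then it is $p$-ramified on $G_{\lambda'}$ for small $\lambda'>0$. Indeed, the ramification index along a component of the divisor is unchanged on an affinoid subdomain which meets that component. By compactness, the components which miss $X_0$ also miss some $X_{\lambda'}$.

\begin{prop}\label{prop:katz}
\leavevmode
\begin{enumerate}
\item There is a fully faithful functor $M_\lambda$ from $p$-ramified representations of $G_\lambda$ to \'etale $(\varphi,\Gamma)$-modules over $A_\lambda$, compatible with decreasing $\lambda$. The functor $M_0$ is that of \cite{AB}.
\item Let $T$ be a $p$-ramified representation of $G_R$. Let $M\subset M_0(T)$ be an \'etale $\varphi$-module over $A_\lambda$ with $A_R\otimes M=M_0(T)$. Suppose that $\gamma M=M$ for $\gamma$ in a finite set of topological generators of $\Gamma$. Then $T$ has a $p$-ramified extension to $G_\lambda$ with $M_\lambda(T)=M$.
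\end{enumerate}
\end{prop}
\begin{proof}
The ring $A_\lambda/p^k$ is a flat lift of the normal domain $E_\lambda$, with a Frobenius lift. By \cite[Proposition 4.1.1]{Kat}, \'etale $\varphi$-modules over it are equivalent to lisse sheaves of free $\Z/p^k$-modules on $\Spec E_\lambda$. Together with Proposition \ref{prop:tilt} and Galois descent away from $x_{\log}=0$, this gives (1).

For (2), fix $k$. For large $n$, the module $M/p^kM$ corresponds to a lisse sheaf $\mathscr L$ on $\Spec\sO_{\lambda,n}$ whose pullback to $\Spec\sO_{0,n}$ is $T/p^kT$. After enlarging $n$, each of the given generators induces an isomorphism $\gamma^*\mathscr L\cong\mathscr L$ which pulls back to the canonical one. Pullback of lisse sheaves between connected schemes is faithful. Therefore these isomorphisms generate an action of the finite Galois group of $\sO_{\lambda,n}$ over $\sO_\lambda$, and the actions are compatible as $k$ varies. Now descend to $\sO_\lambda[1/x_{\log}]$.
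\end{proof}

\subsection{The operator $\psi$}

Let $M$ be an \'etale $\varphi$-module over $A_\lambda$. A \emph{$\psi$-sequence} in $M$, or in $M/p^kM$, is a sequence $(z_n)_{n\geqslant0}$ with $\psi(z_{n+1})=z_n$ which is bounded modulo every power of $p$.

\begin{lem}\label{lem:psi}
\leavevmode
\begin{enumerate}
\item Every $\psi$-sequence in $M/p^kM$ lifts to a $\psi$-sequence in $M$.
\item If $M=A_\lambda\otimes M^\dagger$ for an \'etale $\varphi$-module $M^\dagger$ over $A^\dagger_\lambda$, then every $\psi$-sequence in $M$ lies in $M^\dagger$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) It suffices to lift from $p^k$ to $p^{k+1}$. Choose a bounded lift $(z_n)$, and write $z_n-\psi(z_{n+1})=p^kr_n$ with $(r_n)$ bounded in $M/pM$. For large $C$ the set $\Lambda=\{v_\lambda\geqslant-C\}\subset M/pM$ contains all the $r_n$. It is stable under $\psi$ by Lemma \ref{lem:est}(3) and \eqref{eq:coords}. It is a finitely generated module over the noetherian ring $E^+_\lambda$, and $\psi(f^pz)=f\psi(z)$.

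For any additive operator with this property on a finitely generated module over a noetherian $\mathbb F_p$-algebra, the images of its powers stabilise. This is a lemma of Gabber \cite[Lemma 13.1]{Gab}; see also \cite[Section 2.2]{BlB}. So the inverse system $(\Lambda,\psi)$ satisfies the Mittag-Leffler condition, and its $\varprojlim^1$ vanishes. Thus $r_n=z'_n-\psi(z'_{n+1})$ with $z'_n\in\Lambda$, and $(z_n-p^kz_n')$ is the required lift.

(2) Use a generating pair of $M^\dagger$. For large $s$, Lemma \ref{lem:est}(3) and \eqref{eq:coords} give $w_{s,\lambda}(\psi z)\geqslant w_{s,\lambda}(z)/p-c$ on $M/p^kM$, with $c\geqslant0$ independent of $k$. Since $z_n=\psi^j(z_{n+j})$ for all $j$, we get $w_{s,\lambda}(z_n\bmod p^k)\geqslant-2c$ for all $k$. Hence $z_n\in M^\dagger$.
\end{proof}

An element fixed by $\varphi$ gives a constant $\psi$-sequence. Applying (2) to modules of homomorphisms, we see that $A_\lambda\otimes_{A^\dagger_\lambda}(-)$ is fully faithful on \'etale $\varphi$-modules.

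\subsection{Overconvergent $(\varphi,\Gamma)$-modules}

\begin{prop}\label{prop:CC}
Let $T$ be a $p$-ramified representation of $G_\lambda$, with $\lambda>0$. After decreasing $\lambda>0$, the module $M=M_\lambda(T)$ descends uniquely to an \'etale $(\varphi,\Gamma)$-module over $A^\dagger_\lambda$.
\end{prop}
\begin{proof}
By the full faithfulness just noted, it suffices to descend the $\varphi$-module. Let $H=\mathrm{End}_{E_\lambda}(M/pM)$, with the valuation $v=v_\lambda$ given by a generating pair $(e_H,e_H^*)$. The action of $\Gamma$ on $M_0(T)$ is continuous. So for large $n$ we have $v_0(e_H^*(\gamma_{i,n}e_H-e_H))>2$ for all $i$, and also $p^n-1+v(e_H^*e_H)\geqslant2$. Fix such an $n$, and let $\Sigma=\{\gamma_{0,n},\dots,\gamma_{d,n}\}$. By \eqref{eq:cont} and Lemma \ref{lem:est}(2), after decreasing $\lambda$ we have
\begin{equation}\label{eq:gain}
v((\gamma-1)z)\geqslant v(z)+2\qquad(z\in H,\ \gamma\in\Sigma).
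\end{equation}
Now $\lambda$ is fixed, and we omit it from the valuations.

\emph{Step 1: if $z\in H$ and $\psi z=0$, then $v(z)\geqslant\min_{\gamma\in\Sigma}v((\gamma-1)z)-O(1)$.} Write $z=\sum u_\alpha\varphi^n(z_\alpha)$, with $0\leqslant\alpha_i<p^n$. By Lemma \ref{lem:est}, every such sum has valuation $p^n\min v(z_\alpha)+O(1)$. Choose $\alpha$ attaining the minimum. As $\psi z=0$, we may assume that some $\alpha_i$ is prime to $p$. We have
\[
(\gamma_{i,n}-1)z=\textstyle\sum_\beta u_\beta\,\varphi^n(q^{\beta_i}\gamma_{i,n}z_\beta-z_\beta).
\]
Since $v(q^{\alpha_i}-1)=1$, \eqref{eq:gain} gives $v(q^{\alpha_i}\gamma_{i,n}z_\alpha-z_\alpha)=v(z_\alpha)+1$. The claim follows.

\emph{Step 2: a linear estimate.} Fix $c$ such that $v(\psi z)\geqslant v(z)+1$ whenever $v(z)<-c$. Let $L\geqslant0$. Suppose that $\xi,\eta_\gamma\in H$ satisfy $v(\psi\xi)\geqslant-c$, and that
\[
\zeta_\gamma=(1-\gamma)\xi+(\varphi-1)\eta_\gamma
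\]
has valuation at least $-L$ for all $\gamma\in\Sigma$. Applying $\psi$ gives $\eta_\gamma-\psi\eta_\gamma=\psi\zeta_\gamma-(1-\gamma)\psi\xi$. Hence $v(\eta_\gamma)\geqslant-L/p-O(1)$, and therefore $v((\gamma-1)\xi)\geqslant-L-O(1)$. Step 1, applied to $\xi-\varphi\psi\xi$, now gives $v(\xi)\geqslant-L-O(1)$.

\emph{Step 3: successive approximation.} An idempotent matrix over $E_\lambda$ lifts to one over $A_\lambda^s$ for large $s$. Indeed, any lift $\pi_0$ over $A^\dagger_\lambda$ has $w_s(\pi_0^2-\pi_0)>0$ for large $s$, and Newton's method applies. So $M$ has a generating pair $(e,e^*)$ with $\pi=e^*e$ defined over some $A^s_\lambda$. Put $P=e^*\varphi(e)$, and put $G=e^*\gamma(e)$ for each $\gamma\in\Sigma$. Then $P\varphi(G)=G\gamma(P)$.

We shall modify the pair, without changing $\pi$, and construct matrices $P_j=\pi P_j\varphi(\pi)$ over $A_\lambda^{ps}$ and $G_j=\pi G_j\gamma(\pi)$ over $A_\lambda^s$ such that
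\begin{equation}\label{eq:digits}
P=\textstyle\sum_jp^jP_j,\qquad G=\sum_jp^jG_j,\qquad w_{ps}(P_j)\geqslant-L_j,\qquad w_s(G_j)\geqslant-L_j/p,
\end{equation}
with $L_j\geqslant0$. For $j=0$ take any lifts. Suppose that this has been done modulo $p^k$, with $k\geqslant1$. Let $P'$ and $G'$ be the partial sums over $j<k$, and write
\[
P=P'+p^kX,\qquad G=G'+p^kY,\qquad G'\gamma(P')-P'\varphi(G')=p^kZ.
\]
Only the products with $i+j\leqslant k$ contribute to $Z\bmod p$. Hence $v(Z\bmod p)\geqslant-L$, where
\[
L=\max\{L_i+L_j+ps(k-i-j):\ i,j<k,\ i+j\leqslant k\}.
\]
Define $\xi=eX\varphi(e^*)$, $\eta_\gamma=eY\gamma(e^*)$ and $\zeta_\gamma=eZ\,\varphi\gamma(e^*)$ in $H$. Modulo $p^{k+1}$, the relation $P\varphi(G)=G\gamma(P)$ says that $\zeta_\gamma=(1-\gamma)\xi+(\varphi-1)\eta_\gamma$.

Replacing $(e,e^*)$ by $(Ue,e^*U^{-1})$, with $U=1+p^k\omega$, changes nothing modulo $p^k$ and replaces $\xi$ by $\xi+(\varphi-1)\omega$. Take $\omega$ lifting $-\sum_{j=1}^r\psi^j\xi$. Then $\psi\xi$ is replaced by $\psi^{r+1}\xi$, which has valuation at least $-c$ for a suitable $r\geqslant0$. Step 2 now bounds $X$ and $Y$ modulo $p$. Lift them term by term, and multiply on both sides by the idempotents. We obtain $P_k$ and $G_k$ satisfying \eqref{eq:digits} for any $L_k\geqslant L+C$, where $C\geqslant0$ is independent of $k$.

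Put $\beta=ps+2C+2L_0$. We claim that $L_k=\beta k-C$ is allowed for all $k\geqslant1$. If $i+j=k$, then $i,j\geqslant1$ and $L_i+L_j=\beta k-2C$. If $i+j<k$, the corresponding term in $L$ is at most $2L_0+\beta k-(\beta-ps)=\beta k-2C$. This proves the claim.

The successive pairs converge $p$-adically. For the limit pair, $P$ has entries in $A^\dagger_\lambda$, so the $A^\dagger_\lambda$-span of $e$ is a $\varphi$-stable projective module. It is \'etale because it is so modulo $p$.
\end{proof}

An \emph{\'etale model} of an \'etale $\varphi$-module $M$ over $A_R$ is an \'etale $\varphi$-submodule $M_\dagger$ over $\Add$ with $A_R\otimes M_\dagger=M$. A generating pair shows that it comes from an \'etale $\varphi$-module $M^\dagger_\lambda$ over $A^\dagger_\lambda$, for all small $\lambda>0$. Propositions \ref{prop:katz} and \ref{prop:CC}, together with the full faithfulness following Lemma \ref{lem:psi}, give the next statement.

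\begin{cor}\label{cor:models}
Let $T$ be a $p$-ramified representation of $G_R$. The overconvergent structures on $T$ correspond bijectively to the $\Gamma$-stable \'etale models of $M_0(T)$. A morphism respects the former if and only if it respects the latter. An \'etale model is $\Gamma$-stable as soon as it is stable under $\Gamma_F$ and the $\gamma_i^{\pm1}$.
\end{cor}

\section{Wach modules}\label{sec:wach}

Let $N$ be a Wach module over $A_R^+$, and put $M=A_R\otimes N$. By \cite[Proposition 4.5, Lemma 4.7]{AB}, the modules $N[1/p]$ and $N[1/\mu]$ are projective, and $N=N[1/p]\cap M$. The dual $N^\vee=\mathrm{Hom}(N,A_R^+)$ is again a Wach module. We view $\varphi^*N$ inside $N[1/[p]_q]$, and fix $h\geqslant0$ such that
\begin{equation}\label{eq:height}
[p]_q^hN\subset\varphi^*N\subset[p]_q^{-h}N.
\end{equation}
The same $h$ works for $N^\vee$. Let $\gamma_0\in\Gamma_F$ have $\chi(\gamma_0)=\chi_0=1+2p$. It acts $R$-linearly on $N$, and by the scalar $\chi_0^j$ on $\mu^jN/\mu^{j+1}N$.

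\subsection{Constructing Wach modules}

\begin{lem}\label{lem:sharp}
Every $\psi$-sequence in $M$ lies in $\mu^{-h-1}N$.
\end{lem}
\begin{proof}
Put $N_1=\mu^{-h}N$. By \eqref{eq:height} we have $N_1\subset\varphi^*N_1$, so $\psi(N_1)\subset N_1$. Fix $k$. Modulo $p^k$ the sequence $(z_n)$ lies in $\mu^{-r}N_1$ for some $r$, and $\mu^r$ divides $\varphi^j(\mu)$ for large $j$. Hence
\[
z_n=\psi^j(z_{n+j})\in\psi^j(\varphi^j(\mu)^{-1}N_1)+p^kM\subset\mu^{-1}N_1+p^kM .
\]
The module $\mu^{-1}N_1$ is $p$-adically complete and $M/\mu^{-1}N_1$ is $p$-torsion free. So $\mu^{-1}N_1$ is $p$-adically closed in $M$.
\end{proof}

\begin{prop}\label{prop:large}
Let $M_\dagger$ be an \'etale model of $M$. Then the $A_R^+$-span $N'$ of $N\cap M_\dagger$ contains $\mu^{2h+2}N$.
\end{prop}
\begin{proof}
Fix a generating pair of $M_\dagger$. For small $\lambda>0$ let $M^\dagger_\lambda\subset M_\lambda$ be its spans over $A^\dagger_\lambda$ and $A_\lambda$. Let $z\in\mu^{h+1}N$ and $k\geqslant h+1$. The module $M_\lambda/p^k$ is $\mu$-adically dense in $M/p^k$, so it contains an element $z'$ congruent to $z$ modulo $\mu^kN$. By \eqref{eq:height} we have $\varphi(\mu^hN)\subset\mu^hN$. Hence $\varphi^n(z')$ lies in the image of $\varphi^n(\mu)\mu^hN$, and it tends to $0$ in $M/p^k$.

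Modulo $p^k$, the valuations $w_{1,\lambda}$ and $w_{p,\lambda}$ differ by at most $pk$. So Lemma \ref{lem:est}(1) and \eqref{eq:coords} give a constant $C\geqslant0$, independent of small $\lambda$, such that
\[
w_{1,\lambda}(\varphi r)\geqslant p\,w_{1,\lambda}(r)-C\qquad(r\in M_\lambda/p^k).
\]
Choose $n$ with $w_{1,0}(\varphi^nz')>C$. By \eqref{eq:cont}, after decreasing $\lambda$ we have $w_{1,\lambda}(\varphi^nz')\geqslant C$, and the same then holds for all larger $n$. Thus $(\varphi^nz')_n$ is a $\psi$-sequence in $M_\lambda/p^k$.

By Lemma \ref{lem:psi} it lifts to a $\psi$-sequence $(z_n)$ in $M_\lambda$, and $z_0\in M_\dagger$. This is also a $\psi$-sequence in $M$, so $z_0\in\mu^{-h-1}N$ by Lemma \ref{lem:sharp}. Therefore $z_0\in\mu^{-h-1}N'$, and
\[
z-z_0\in(\mu^kN+p^kM)\cap\mu^{-h-1}N=\mu^kN+p^k\mu^{-h-1}N .
\]
Submodules of $\mu^{-h-1}N$ are $(p,\mu)$-adically closed and $k$ is arbitrary. Hence $z\in\mu^{-h-1}N'$.
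\end{proof}

\begin{thm}\label{thm:glue}
The rules $M_\dagger\mapsto N\cap M_\dagger$ and $N_\dagger\mapsto\Add\otimes N_\dagger$ are inverse bijections between the $\Gamma$-stable \'etale models of $M$ and the overconvergent structures on $N$.
\end{thm}
\begin{proof}
Let $M_\dagger$ be a $\Gamma$-stable \'etale model, and put $N_\dagger=N\cap M_\dagger$. By Proposition \ref{prop:large} for $N^\vee$, there are $\ell_1,\dots,\ell_r\in N^\vee\cap M_\dagger^\vee$ which generate $N^\vee[1/\mu]$. They embed $N$ in $(A_R^+)^r$. Since $A_R^+\cap\Add=\Ap$, they embed $N_\dagger$ in $(\Ap)^r$. By Lemma \ref{lem:flat}, the module $N_\dagger$ is finitely generated and $A_R^+\otimes N_\dagger\to N$ is injective. Its image $N'$ contains $\mu^kN$, where $k=2h+2$.

We show that $N'=N$. The module $\mu^{-k}N_\dagger/N_\dagger$ embeds in $\mu^{-k}N/N$. So it is $p$-torsion free, and it is killed by $\prod_{j=-k}^{-1}(\gamma_0-\chi_0^j)$. Its flat base change $\mu^{-k}N'/N'$ has the same two properties, since it is spanned over $R$ by the image of $\mu^{-k}N_\dagger$. The submodule $N/N'$ is a quotient of $N/\mu^kN$, so it is also killed by $\prod_{j=0}^{k-1}(\gamma_0-\chi_0^j)$. These two polynomials in $\gamma_0$ are coprime over $\mathbb Q_p$. Hence $N/N'$ is killed by a power of $p$, and it is zero.

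We have $\varphi(N_\dagger)\subset N[1/[p]_q]\cap M_\dagger=N_\dagger[1/[p]_q]$, and $N_\dagger$ is $\Gamma$-stable. The conditions of Definition \ref{def:wach} now descend from $N$ by faithful flatness. So $N_\dagger$ is an overconvergent structure. Likewise $N^\vee\cap M_\dagger^\vee$ is one on $N^\vee$, and by faithful flatness it is the dual of $N_\dagger$. Thus a generating pair $(e,e^*)$ of the projective module $N_\dagger[1/\mu]$ has $e$ in $M_\dagger$ and $e^*$ in $M_\dagger^\vee$. It follows that $\Add\otimes N_\dagger=M_\dagger$.

Conversely, let $N_\dagger$ be an overconvergent structure. By faithful flatness $N_\dagger[1/\mu]$ is projective, so $M_\dagger=\Add\otimes N_\dagger$ is a $\Gamma$-stable \'etale model. Projectivity gives $N[1/\mu]\cap M_\dagger=N_\dagger[1/\mu]$, and faithful flatness gives $N\cap N_\dagger[1/\mu]=N_\dagger$.
\end{proof}

\subsection{A categorical equivalence}\label{ss:equiv}

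\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:flat}, a Wach module over $\Ap$ is the same as a Wach module over $A_R^+$ with an overconvergent structure. Morphisms are the morphisms over $A_R^+$ which respect these structures. Theorem \ref{thm:AB} identifies Wach modules over $A_R^+$ with log-crystalline representations $T$ of $G_R$. Corollary \ref{cor:models} and Theorem \ref{thm:glue} match the overconvergent structures on $T$ with those on $N_R(T)$, compatibly with morphisms.
\end{proof}

\section{Filtered $(\varphi,\partial)$-modules}\label{sec:filtered}

We keep the notation of Section \ref{sec:wach}. Put $D=D(N)$ and $t=\log q$.

\subsection{Wach modules at $q=1$ and at $q=\zeta_p$}

Let $\widehat B=R[1/p][[\mu]]=R[1/p][[t]]$ and $\widehat N=\widehat B\otimes N$. For $z\in N[1/p]$ put
\begin{equation}\label{eq:proj}
\Pi(z)=z+\sum_{k\geqslant1}\frac{(\gamma_0-1)(\gamma_0-\chi_0)\cdots(\gamma_0-\chi_0^{k-1})}{(1-\chi_0)(1-\chi_0^2)\cdots(1-\chi_0^k)}\,z\in\widehat N .
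\end{equation}
The $k$-th numerator maps $N$ into $\mu^kN$, and the $k$-th denominator has $p$-adic valuation at most $3k$. The partial sums are $\prod_{j=1}^k(\gamma_0-\chi_0^j)(1-\chi_0^j)^{-1}z$. Hence $\Pi(z)$ is the unique $\gamma_0$-invariant element congruent to $z$ modulo $\mu$. We use this to identify $D$ with $\widehat N^{\gamma_0=1}$, so that $\widehat N=D[[t]]$.

The Frobenius preserves $D$, with $\varphi^*D\cong D$, and $\Gamma_F$ acts trivially on $D$. Since $\gamma_0\gamma_i\gamma_0^{-1}=\gamma_i^{\chi_0}$, the operator $t^{-1}\log\gamma_i$ commutes with $\gamma_0$. So it preserves $D$, where it equals $\partial_i$. Thus $\gamma_i=\exp(t\partial_i)$ on $\widehat N$.

Let $R_1=R[1/p,\zeta_p]$. The $[p]_q$-adic completion of $A_R^+[1/p]$ is $\widehat B_1=R_1[[t]]$, with $q=\zeta_p\exp(t)$. Put $\widehat N_1=\widehat B_1\otimes N$. The Frobenius also induces maps $\varphi\colon\widehat B\to\widehat B_1$ and $\varphi\colon\widehat N\to\widehat N_1[1/t]$.

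\begin{lem}\label{lem:fil}
Each $\Fil^kD$ is a direct summand of $D$, and $\widehat N_1=\sum_kt^{-k}\widehat B_1\,\varphi(\Fil^kD)$. The filtration on $D(N^\vee)=D^\vee$ is the dual filtration.
\end{lem}
\begin{proof}
Put $D_1=R_1\otimes_{\varphi,R[1/p]}D$. Then $\widehat B_1\otimes\varphi^*N=D_1[[t]]$, so $t^hD_1[[t]]\subset\widehat N_1\subset t^{-h}D_1[[t]]$. Decomposing under $\gamma_0$ gives $\widehat N_1=\prod_kt^{-k}W^k$, for a finite decreasing filtration $W^\bullet$ of $D_1$ by $R_1$-submodules. The module $\widehat N_1/t=\bigoplus W^k/W^{k+1}$ is projective, so the $W^k$ are direct summands.

The module $W^k$ is the image of $t^k\widehat N_1\cap D_1[[t]]$ in $D_1[[t]]/t=D_1$, so it is $\Gamma$-stable. Here $\Gamma$ acts on $D_1$ through $R_1=A_R^+[1/p]/[p]_q$, because it acts trivially on $N/\mu N$. The map $\varphi\colon R[1/p]\to R_1$ is finite free and generically Galois, and its group $\mu_p^d\rtimes(\Z/p)^\times$ is the image of $\Gamma$. Put $F^k=\{z\in D:1\otimes z\in W^k\}$. By Galois descent, $R_1\otimes F^k$ and $W^k$ agree generically. Both are saturated, so they are equal. By flat descent $F^k$ is a direct summand of $D$.

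For $z=\sum t^jz_j\in D[[t]]$, we have $\varphi(z)\in t^k\widehat N_1$ if and only if $z_j\in F^{k-j}$ for all $j$. This condition is $t$-adically open, and $N[1/p]$ is dense in $\widehat N$. Hence $F^k=\Fil^kD$. The last assertion holds because the lattice attached to $N^\vee$ is the dual of $\widehat N_1$.
\end{proof}

By faithful flatness, an overconvergent structure $D_\dagger$ is finite projective, it satisfies $\varphi^*D_\dagger\cong D_\dagger$, and the $\Fil^kD_\dagger=D_\dagger\cap\Fil^kD$ are direct summands. So $D_\dagger^\vee$ is an overconvergent structure on $D(N^\vee)$.

\subsection{Moderate series}

Call $\sum f_j\mu^j\in\widehat B$ \emph{moderate} if, for some $\lambda>0$ and some $C$, all the $f_j$ lie in $\sO_\lambda$ and have norm at most $C^{j+1}$. The condition is the same for the expansion in $t$. Moderate series form a ring $\sG$ which contains $\Ap$. We have $\sG/\mu=R^\dagger[1/p]$, and $\mu$ lies in the Jacobson radical of $\sG$.

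Let $B^{+,s}=\widehat B\cap B^s_0$. This is the algebra of the product of $X_0$ with the disc $v_p(\mu)\geqslant1/s$. Put $\Brig=\bigcap_sB^{+,s}$.

\begin{lem}\label{lem:hartogs}
We have $\Brig\cap\sG\subset B^s_\dagger$ for all $s\geqslant1$. In particular $A_R^+\cap\sG=\Ap$.
\end{lem}
\begin{proof}
Let $\sum c_{j,b}\mu^jb$ lie in $\Brig\cap\sG$. For some $\epsilon,C>0$, the quantity $v_p(c_{j,b})+Cj-\epsilon\deg b$ is bounded below. Also $v_p(c_{j,b})+j/2s$ tends to infinity. Take the convex combination with weight $\theta\in(0,1)$ on the first, where $\theta C\leqslant1/2s$. Since $j\geqslant0$, it shows that $v_p(c_{j,b})+j/s-\theta\epsilon\deg b$ tends to infinity.
\end{proof}

\begin{prop}\label{prop:NtoD}
If $N_\dagger$ is an overconvergent structure on $N$, then $D_\dagger=(N_\dagger/\mu N_\dagger)[1/p]$ is one on $D$. Moreover $N_\dagger=N\cap\sG D_\dagger$ inside $\widehat N$.
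\end{prop}
\begin{proof}
For the first assertion only the filtration needs an argument. For $k\geqslant-h$, consider the linear map
\[
N_\dagger\longrightarrow\varphi_*\big([p]_q^{-h}N_\dagger/[p]_q^kN_\dagger\big)
\]
induced by $\varphi$. Both modules are finitely generated, as $\varphi$ is finite on $\Ap$. The $(p,\mu)$-adic completion of this map is the corresponding map for $N$, whose kernel is $\Fil^kN$. So $\Fil^kN$ is generated by elements of $N_\dagger$.

Let $z\in N_\dagger$ and $\ell\in N_\dagger^\vee$. Express $\gamma_0$ on generators of $N_\dagger$ by a matrix. Lemma \ref{lem:est}(1) then gives $\lambda>0$ and $C$ with $w_{1,\lambda}(\ell(\gamma_0^kz))\geqslant-C(k+1)$ for all $k\geqslant0$. The coefficient of $\mu^j$ in $\ell(\Pi z)$ involves only the terms of \eqref{eq:proj} with $k\leqslant j$. Hence $\ell(\Pi z)$ is moderate. As $N_\dagger[1/p]$ is projective, we get $\sG D_\dagger\subset\sG N_\dagger$. This inclusion of finite projective $\sG$-modules is bijective modulo $\mu$, so it is an equality. By Lemma \ref{lem:hartogs} we have $N[1/p]\cap\sG N_\dagger=N_\dagger[1/p]$. Finally $N\cap N_\dagger[1/p]=N_\dagger$ by faithful flatness.
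\end{proof}

For the rest of this section, fix an arbitrary overconvergent structure $D_\dagger$ on $D$. Put
\[
\sN=(\Brig\otimes N)\cap\sG D_\dagger\subset\widehat N,
\]
and define $\sN'$ in the same way from $N^\vee$ and $D_\dagger^\vee$. The pairing between $\sN'$ and $\sN$ takes values in $\Brig\cap\sG$.

The module $\sG D_\dagger$ is stable under $\Gamma_F$, and under $\varphi$ by Lemma \ref{lem:est}(1). It is also stable under $\gamma_i^{\pm1}=\exp(\pm t\partial_i)$. Indeed, $D_\dagger$ and its connection descend to some $\sO_\lambda$, where $\partial_i$ is a bounded operator, and $v_p(k!)\leqslant k$. Hence $\sN$ is stable under $\Gamma_F$, the $\gamma_i^{\pm1}$ and the operator $\varphi_h=[p]_q^h\varphi$.

\begin{lem}\label{lem:gen}
The set $\sN$ contains $(t/\mu)^hD_\dagger$, and it generates $N_s=B^{+,s}\otimes N$ for every $s>0$.
\end{lem}
\begin{proof}
For $s>0$ define $s'$ by $1/s'=\max(1/s-1,1/ps)$. Then $\varphi$ maps $B^{+,s}$ to $B^{+,s'}$, and $\varphi_h$ maps $N_s$ to $N_{s'}$. The iterates of $s\mapsto s'$ tend to infinity.

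Put $\tau=t/\mu$. By \eqref{eq:proj} we have $D\subset N_s$ for small $s$. For $z\in D$ we have $\varphi_h(\tau^hz)=p^h\tau^h\varphi(z)$, and $\varphi(D)$ spans $D$. So $\tau^hD\subset N_s$ implies $\tau^hD\subset N_{s'}$. Thus $\tau^hD\subset\Brig\otimes N$, which proves the first assertion.

The elements of $\tau^hD_\dagger$ generate $N_s$ along $\mu=0$, and therefore they generate $N_s$ for small $s$. Suppose that $\sN$ generates $N_s$. Then $\varphi_h(\sN)$ generates $N_{s'}$ away from $[p]_q=0$. For $z\in\Fil^kD_\dagger$, consider the element $[p]_q^{-k-h}\varphi_h(\tau^hz)$. It lies in $\sG D_\dagger$, since $[p]_q$ is a unit of $\sG$. Its image in $\widehat N_1[1/t]$ is a unit multiple of $t^{-k}\varphi(z)$. By Lemma \ref{lem:fil} it has no pole, so it lies in $\sN$. By the same lemma these elements generate $N_{s'}$ along $[p]_q=0$. Hence $\sN$ generates $N_{s'}$.
\end{proof}

\subsection{Constructing \'etale models}\label{ss:construct}

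The elements of $\sN$ need not be integral. We correct them on an annulus. For a given $s\geqslant p$, put $B^I_\lambda=B^s_\lambda\cap B^{ps}_\lambda$, with the minimum of the two valuations. This ring contains $A^s_\lambda$.

\begin{lem}\label{lem:correct}
Let $C_\lambda$ be $A^s_\lambda$ or $B^I_\lambda$, and let $(e,e^*)$ be a generating pair of a projective $C_0$-module. Suppose that $(e_1,e_1^*)$ is sufficiently close to $(e,e^*)$ and that $\pi_1=e_1^*e_1$ has entries in $C_\dagger$. Then there is a matrix $U$ over $C_\dagger$ such that $(e_1,Ue_1^*)$ is a generating pair. The matrix $U$ tends to $1$ as $(e_1,e_1^*)$ tends to $(e,e^*)$.
\end{lem}
\begin{proof}
Let $g\in1+X\Z[[X]]$ be the series with $g(X-X^2)=(1-X)^{-1}$. The matrix $\pi_1-\pi_1^2$ is small, so $U=g(\pi_1-\pi_1^2)$ converges over some $C_\lambda$ with $\lambda>0$, by \eqref{eq:cont}. Put $\omega=1-e_1e_1^*$. Then $e_1Ue_1^*=g(\omega-\omega^2)(1-\omega)=1$.
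\end{proof}

\begin{thm}\label{thm:DtoN}
There is an overconvergent structure $N_\dagger$ on $N$ with $(N_\dagger/\mu N_\dagger)[1/p]=D_\dagger$.
\end{thm}
\begin{proof}
Choose a generating pair $(e,e^*)$ of $N[1/\mu]$. The matrices $\pi$, $P$ and $Q$ of \eqref{eq:coords} have entries in $A_R^+[1/\varphi(\mu)]$. So there is $c>0$ such that their valuations $w_{s,0}$ exceed $-c$ for all $s\geqslant p$. Fix $s>\max(c,p)$.

Let $C$ stand for $B^I$ or for $B^{p^ns}$ with $n\geqslant0$. Call an element of $C_0\otimes N$ \emph{overconvergent} if it lies in the $C_\dagger$-span of $\sN$, and likewise for $N^\vee$ and $\sN'$. Overconvergent elements are dense by Lemma \ref{lem:gen}, and their pairings lie in $C_\dagger$ by Lemma \ref{lem:hartogs}. They are stable under $\Gamma_F$ and the $\gamma_i^{\pm1}$. The Frobenius takes those over $B^{p^ns}$ to those over $B^{p^{n+1}s}$.

\emph{Step 1: separating the integral part.} Choose representatives in $F$ for $F/O_F$, including $0$. For $f\in B^{ps}_\lambda$, let $f^-$ be obtained by replacing each coefficient by its representative, and put $f^+=f-f^-\in A^{ps}_\lambda$. Write $w=w_{ps,\lambda}$. Then $w(f^\pm-g^\pm)\geqslant w(f-g)$. The nonzero coefficients of $f^--g^-$ have $v_p\leqslant-1$. So this series lies in $B^I_\lambda$, and $w_{s,\lambda}(f^--g^-)\geqslant w(f^--g^-)+s$. By Lemma \ref{lem:est}(1),
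\begin{equation}\label{eq:contract}
w(\varphi(f^--g^-))\geqslant w(f^--g^-)+2s\qquad\text{if }w(f^--g^-)\geqslant0 .
\end{equation}

\emph{Step 2: a fixed point.} Let $K>0$ be large. By density and Lemma \ref{lem:correct}, there is an overconvergent generating pair $(e_1,e_1^*)$ of $B^I_0\otimes N$, as close to $(e,e^*)$ as we wish. Let $Q_1$ be a matrix over $A^{ps}_\dagger$ close to $Q$. The matrices
\[
P_1=e_1^*\varphi(e_1),\qquad Z_1=e_1^*(e_1-\varphi(e_1)Q_1)
\]
have entries in $B^{ps}_\dagger$, and they are close to $P$ and $0$ respectively. By \eqref{eq:cont} we may arrange that $w(P_1)>-c$, $w(Q_1)>-c$ and $w(Z_1)>K$, for some $\lambda>0$. Consider the map
\[
\Theta(Z)=\big(P_1\varphi(Z^-)Q_1-Z_1\big)(1-Z^+)
\]
on matrices over $B^{ps}_\lambda$ with $w(Z)\geqslant K$. By Step 1 it preserves this ball, and
\[
w(\Theta Z-\Theta Z')\geqslant w(Z-Z')+\min(2s-2c,K).
\]
Let $Z$ be its fixed point. Put $e'=e_1(1+Z^-)$ and $Q'=Q_1(1-Z^+)$. Then $e'$ is overconvergent over $B^I$ and close to $e$, and $Q'$ has entries in $A^{ps}_\dagger$. Since $\varphi(e_1)Q_1=e_1(1-Z_1)$ and $\varphi(e_1)=e_1P_1$, we have
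\begin{equation}\label{eq:fixed}
\varphi(e')Q'=e_1\big(1-Z^++\Theta(Z)\big)=e'\qquad\text{in }B_0^{ps}\otimes N.
\end{equation}

\emph{Step 3: $e'$ lies in $A^s_0\otimes N$.} Put $V=e^*e'$, a matrix over $B^I_0$. By \eqref{eq:fixed}, $V=P\varphi(V)Q'$. The matrix $P\varphi(V^+)Q'$ is integral, so $V^-=(P\varphi(V^-)Q')^-$. As $V$ is close to the integral matrix $\pi$, we have $w_{ps,0}(V^-)\geqslant0$. Now \eqref{eq:contract} for $\lambda=0$ gives $w_{ps,0}(V^-)\geqslant w_{ps,0}(V^-)+2s-2c$. Hence $V^-=0$.

\emph{Step 4: the \'etale model.} Steps 2 and 3 for $N^\vee$ give an overconvergent column $e'^*$ in $A_0^s\otimes N^\vee$ which is close to $e^*$. The entries of $e'^*e'$ lie in $A_0^s\cap B^I_\dagger=A^s_\dagger$. By Lemma \ref{lem:correct} we may assume that $(e',e'^*)$ is a generating pair. Let $\gamma$ be an element of $\Gamma_F$ or one of the $\gamma_i^{\pm1}$. The matrices $e'^*\varphi(e')$, $\varphi(e'^*)e'$ and $e'^*\gamma(e')$ have entries in $A_0^{ps}\cap B^{ps}_\dagger\subset\Add$. So the $\Add$-span $M_\dagger$ of $e'$ is an \'etale model of $M$, and it is $\Gamma$-stable by Corollary \ref{cor:models}. By Theorem \ref{thm:glue}, $N_\dagger=N\cap M_\dagger$ is an overconvergent structure on $N$.

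It remains to identify its reduction modulo $\mu$. By \eqref{eq:fixed} and induction, $e'$ is overconvergent over $B^{p^ns}$ for all $n$. Hence any $z\in N_\dagger$ is overconvergent over $B^{p^ns}$ for large $n$. Let $\ell\in D_\dagger^\vee$. Then $(t/\mu)^h\ell\in\sN'$, so $(t/\mu)^h\ell(z)$ lies in $\Brig\cap B^{p^ns}_\dagger$. Its constant term $\ell(z\bmod\mu)$ therefore lies in $R^\dagger[1/p]$. Thus $(N_\dagger/\mu N_\dagger)[1/p]\subset D_\dagger$, and equality follows from faithful flatness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The structures on $T$ and on $N_R(T)$ were matched in Section \ref{ss:equiv}. The map $N_\dagger\mapsto(N_\dagger/\mu N_\dagger)[1/p]$ is surjective by Theorem \ref{thm:DtoN}. The formula $N_\dagger=N\cap\sG D_\dagger$ of Proposition \ref{prop:NtoD} shows that it is injective. It also shows that a morphism respects the modules $N_\dagger$ if and only if it respects the modules $D_\dagger$.
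\end{proof}

\section{Full faithfulness and examples}\label{sec:examples}

\subsection{Full faithfulness}\label{ss:ff}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Theorem \ref{thm:B}, it suffices to show that a map $D\to D'$ commuting with $\varphi$ and the $\partial_i$ respects any overconvergent structures. Let $S=R[1/x_{\log}]^\wedge$, and let $S^\dagger$ be the weak completion of $R^\circ[1/x_{\log}]$. Finite projective $S^\dagger[1/p]$-modules with integrable connection and Frobenius structure are the overconvergent $F$-isocrystals on $\Spec S/p$ \cite[Section 2.5]{Bth}. On a smooth variety, restriction from overconvergent to convergent $F$-isocrystals is fully faithful \cite[Theorem 1.1]{Ked04}. So, for generating pairs of $D_\dagger$ and $D'_\dagger$, the matrix of our map has entries in $R[1/p]\cap S^\dagger[1/p]$.

It remains to see that $R\cap S^\dagger=R^\dagger$. Apply Lemma \ref{lem:basis} to the ideal $(\Phi,x_{\log})$. Every $r\in R$ is uniquely of the form $r_0+x_{\log}\rho(r)$, where $r_0$ is a series in the resulting basis of $R/x_{\log}$. There is a constant $c$ such that $w_{1,\lambda}(\rho r)\geqslant w_{1,\lambda}(r)-c\lambda$ for all small $\lambda$. Since $\rho(x_{\log}r)=r$, the rule $x_{\log}^{-k}r\mapsto\rho^k(r)$ defines an $O_F$-linear retraction $S\to R$. By the estimate, it maps $S^\dagger$ into $R^\dagger$.
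\end{proof}

\subsection{Some examples}

\begin{exam}\label{ex:divisor}
Let $R'$ be a ring as in Theorem \ref{thm:AB}. Let $f\in R'\setminus pR'$ be any multiple of $x_{\log}$, and put $R=R'[1/f]^\wedge$. Give degree $1$ only to the inverse of an algebraic element congruent to $f$ modulo $p$, so that $f$ is invertible on $X_\lambda$. Let $T$ be a representation of the fundamental group of $R'[1/pf]$ which is crystalline over the field $(R'_{(p)})^\wedge[1/p]$. It is then crystalline over $R$, by \cite[Theorem 1.7]{Abh}. So $T$ has a Wach module over $\Ap$, whatever the singularities of the divisor $f=0$. This applies, for instance, to the Kummer character of \cite[Section 5.4]{AB}, which is shown there not to be log-crystalline over $R'$.
\end{exam}

\begin{exam}\label{ex:wild}
Take $R'=O_F\langle x\rangle$ and $f=x$, so that $R=O_F\langle x^{\pm1}\rangle$. Let $n\geqslant1$ be prime to $p$, and let $T$ be the permutation representation attached to the finite \'etale algebra $U=R[u]/(u^p-u-x^{-n})$. It is crystalline, with Wach module $A_R^+\otimes_RU$. It is overconvergent, because the discriminant of the equation is a polynomial in $x^{-1}$ congruent to $\pm1$ modulo $p$.

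However, $T$ is not the restriction of a log-crystalline representation of $G_{R'}$. Suppose that it were, with Wach module $N'$. Then $\varphi^*N'$ and $N'$ agree at the generic point of $[p]_q=0$. Both are reflexive, so they are equal. Thus $N'/(p,\mu)$ is an \'etale $\varphi$-module over $\kappa[x]$ extending $U/p$. This is impossible, since the Artin--Schreier cover is ramified at $x=0$ and its group acts faithfully on $T/pT$. Tame Kummer covers do not help, as they only change $n$.
\end{exam}

\begin{exam}\label{ex:kummer}
Let $R=O_F\langle x^{\pm1}\rangle$, with all degrees equal to $1$. For $g\in R$, let $T=\Z_pe_1\oplus\Z_pe_2$ be the Kummer extension of $\Z_p$ by $\Z_p(1)$ attached to $u=\exp(p^2g)$. Its filtered module has the horizontal basis
\[
f_1=t^{-1}e_1,\qquad f_2=e_2-t^{-1}\log[u^\flat]\,e_1,
\]
with $\varphi(f_1)=p^{-1}f_1$ and $\varphi(f_2)=f_2$. The submodule $\Fil^0$ is generated by $f_2+p^2gf_1$. The $F$-isocrystal is constant, hence overconvergent. By the argument of Section \ref{ss:ff}, its only model over $R^\dagger[1/p]$ is the span of $f_1$ and $f_2$. So $T$ is overconvergent if and only if $g\in R^\dagger$.
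\end{exam}

\end{document}
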